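\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Bn}[1]{\Vert #1\Vert_{\mathcal B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Blind Demixing and Deconvolution at Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $r$ Gaussian-encoded messages of length $N$ and $r$ unknown channels of length $K$ from $L$ samples of their noisy superposition. For incoherent channels we show that nuclear norm minimization succeeds once $L\gtrsim r(K+N)+K\log L$, and that it amplifies adversarial noise by a factor of order at most $\max\{1,\sqrt{rKN/L}\}$. This removes all multiplicative logarithms from the sample complexity of Jung, Krahmer and St\"oger, and a factor $\sqrt{r\log L}$ from their error bound. We prove that the new amplification factor is attained by the minimizer itself. A refinement of the additive term, together with a matching lower bound, determines the worst-case sample complexity of the convex program up to constants whenever $N\ge K$ or $r\ge\log K$.
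\end{abstract}

\section{Introduction}
A bilinear inverse problem becomes linear when it is written in terms of the outer product of the two unknowns, and it can then be attacked by nuclear norm minimization. For fully Gaussian measurements this method needs only a constant multiple of the degrees of freedom. For the structured measurements that arise from convolutions, the known guarantees lose several logarithms, and their error bounds contain dimensional factors. This paper examines which of these losses are real.

\subsection{Blind Deconvolution}
In the model of Ahmed, Recht and Romberg \cite{ARR}, the Fourier transform of a circular convolution has the form $\operatorname{diag}(Bh)C\bar x$. Here $B\in\C^{L\times K}$ is a fixed isometry and $C\in\C^{L\times N}$ is Gaussian. They proved that an incoherent matrix $hx^*$ is recovered when $L\gtrsim(K+N)\log^3L$. Their dual certificate comes from the Golfing Scheme of Gross \cite{Gross}.

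Later work on the convex program has focused on noise. Let $\tau$ be the noise level. Krahmer and St\"oger \cite{KS} found feasible points that are preferred to the ground truth and lie at distance of order $\tau\sqrt{KN/L}$ from it. These points are not minimizers, so the behaviour of the minimizer was left open. They also obtained near-optimal bounds for large noise. Kostin, Krahmer and St\"oger \cite{KKS} proved an error bound of order $\sqrt{\tau\|hx^*\|_F}$, up to logarithms, under the sampling condition \eqref{eq:old} below. Random noise is treated in \cite{CFWY}. For nonconvex methods with a single source, two logarithmic factors suffice in \cite{LLSW} and one in \cite{PE}.

\subsection{Simultaneous Demixing and Blind Deconvolution}
When $r$ devices transmit at once, the receiver sees
\begin{equation}\label{eq:model}
y=\sum_{i=1}^r\operatorname{diag}(B_ih_i)C_i\bar x_i+e=\sum_{i=1}^r\A_i(h_ix_i^*)+e,\qquad\|e\|\le\tau .
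\end{equation}
Ling and Strohmer \cite{LS} proposed to estimate the matrices $X^0_i=h_ix_i^*$ by
\begin{equation}\label{eq:sdp}
\min\sum_{i=1}^r\|X_i\|_*\quad\text{s.t.}\quad\Big\|\sum_{i=1}^r\A_i(X_i)-y\Big\|\le\tau ,
\end{equation}
and gave a guarantee that is quadratic in $r$. The best guarantee known to us is due to Jung, Krahmer and St\"oger \cite{JKS}. For low-frequency Fourier matrices $B_i$, unit vectors $h_i$ and $\mu_h^2=L\max_i\|B_ih_i\|_\infty^2$, its hypothesis and conclusion are
\begin{equation}\label{eq:old}
L\gtrsim r\big(K\log K+N\mu_h^2\big)\log^3L,\qquad
\sum_i\|\hat X_i-X_i^0\|_F^2\lesssim r\log L\,\max\Big\{1,\frac{rKN}{L}\Big\}\tau^2 .
\end{equation}
In the same setting, our main result, Theorem \ref{thm:main}, gives the following.

\begin{theorem}\label{thm:dft}
Let the $B_i$ be low-frequency Fourier matrices, let $\omega\ge1$, and suppose that
\[
L\ge C\big(r(K+N\mu_h^2)+\omega K\log L\big).
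\]
With probability at least $1-L^{-\omega}$, every minimizer $\hat X$ of \eqref{eq:sdp} obeys
\[
\sum_{i=1}^r\|\hat X_i-X_i^0\|_F^2\le C\max\Big\{1,\frac{rKN}{L}\Big\}\tau^2 .
\]
\end{theorem}

Thus, for bounded $\mu_h$, a constant multiple of the degrees of freedom suffices when $r\gtrsim\log K$. Experiments in \cite{JKS} with $K=N=8$ show a phase transition at an almost constant oversampling ratio. We prove that for $K=N\to\infty$ and $r=o(\log K)$ no constant ratio suffices (Proposition \ref{prop:dft}).

In matrix completion, the logarithm caused by golfing was recently removed by Hariri \cite{Har} and by Yan et al.\ \cite{Yan}, using Neumann series and U-statistics respectively. One multiplicative logarithm is necessary in that problem. Here none may remain, and we use a different construction.

\section{General Framework and Main Result}
\subsection{Notation}
The symbol $\|\cdot\|$ stands for the Euclidean norm of vectors and the operator norm of linear maps, and $s_{\min}(M)=\min_{\|v\|=1}\|Mv\|$. We write $D_z=\operatorname{diag}(z)$, and $\gamma$ is always a standard complex Gaussian vector. Logarithms are natural. The letters $C,c$ denote positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. We do not optimize constants.

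\subsection{The General Model}
We use the model of \cite{LS,JKS}. In \eqref{eq:model}, the $B_i\in\C^{L\times K_i}$ are arbitrary isometries with rows $b_{i,\ell}^*$. The matrices $C_i\in\C^{L\times N_i}$, with rows $c_{i,\ell}^T$, have independent $\mathcal{CN}(0,1)$ entries. Put $K=\max K_i$ and $N=\max N_i$. The ground truth is fixed and written as $X_i^0=\sigma_ih_im_i^*$, with unit vectors $h_i,m_i$ and $\sigma_i\ge0$.

On $\M=\prod_i\C^{K_i\times N_i}$ let $\langle X,Y\rangle=\sum_i\Tr(X_iY_i^*)$, with norm $\|\cdot\|_F$, and let $\|X\|_*=\sum_i\|X_i\|_*$. The measurement operator and its adjoint are given by
\[
\A(X)_\ell=\sum_ib_{i,\ell}^*X_ic_{i,\ell},\qquad \A_i^*(z)=B_i^*D_z\overline{C_i}.
\]
For $J\subset[r]$, let $\M_J$ consist of the tuples that vanish outside $J$, and let $X_J$ be the projection of $X$ onto $\M_J$. We set
\[
E=(h_im_i^*)_{i\le r},\qquad \T=\big\{(u_im_i^*+h_iv_i^*)_{i\le r}:u_i\in\C^{K_i},\ v_i\in\C^{N_i}\big\},
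\]
and write $\Pj_{\mathcal S}$ for the orthogonal projection onto a subspace $\mathcal S$. The usual description of the subdifferential of the nuclear norm gives
\begin{equation}\label{eq:subgrad}
\|X^0+V\|_*-\|X^0\|_*\ge \re\langle V,E\rangle+\|\Pj_{\T^\perp}V\|_* .
\end{equation}
If all $\sigma_i>0$, the right-hand side is the directional derivative of $\|\cdot\|_*$ at $X^0$.

\subsection{Incoherence Assumptions}
Our two coherence parameters are
\[
K_\mu=L\max_{i,\ell}\|b_{i,\ell}\|^2,\qquad
\bar\mu^2=\frac Lr\max_\ell\sum_{i=1}^r|b_{i,\ell}^*h_i|^2 .
\]
The first is the same as in \cite{JKS} and equals $K$ for Fourier matrices. The second averages over the sources. Hence $1\le\bar\mu\le\mu_h\le\mu_{h,\omega}$, where $\mu_{h,\omega}$ is the parameter of \cite{JKS}, which depends on a partition of the measurements. No partition is needed here. We abbreviate
\[
\kappa=K_\mu/L,\qquad s^2=r\bar\mu^2/L,\qquad \rho=r\kappa+Ns^2,\qquad n=\lceil1/\kappa\rceil ,
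\]
and note that $s^2\le r\kappa$.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
There are absolute constants $\Theta_0,c>0$ with the following property. Let $\Theta\ge\Theta_0$ and
\begin{equation}\label{eq:Lbound}
L\ge\Theta\,r\,(K_\mu+N\bar\mu^2).
\end{equation}
With probability at least $1-L\,\Theta^{-cL/K_\mu}$, for all $\tau\ge0$ and all $e$ with $\|e\|\le\tau$, every minimizer $\hat X$ of \eqref{eq:sdp} satisfies
\begin{equation}\label{eq:error}
\|\hat X-X^0\|_F\le\Theta\,\tau\sqrt{\max\Big\{1,\frac{rK_\mu N}{L}\Big\}} .
\end{equation}
If $r=1$, it also satisfies $\|\hat X-X^0\|_F^2\le\Theta\tau\|X^0\|_F$.
\end{theorem}

With $\Theta=\Theta_0$, the condition
\begin{equation}\label{eq:simple}
L\ge C\big(r(K_\mu+N\bar\mu^2)+\omega K_\mu\log L\big)
\end{equation}
gives success probability $1-L^{-\omega}$ and an absolute constant in \eqref{eq:error}. This contains Theorem \ref{thm:dft}. It improves both the hypothesis and the conclusion of the main theorems of \cite{JKS} and \cite{KKS}.

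\begin{remark}
For Fourier matrices and independent, uniformly random unit vectors $h_i$, Bernstein's inequality gives $r\bar\mu^2\lesssim r+\log L$ with high probability. For such channels $L\gtrsim(r+\log L)(K+N)$ measurements suffice.
\end{remark}

Larger values of $\Theta$ reduce the last term in \eqref{eq:simple} and lead to the exact order of the sample complexity. We speak of \emph{exact recovery} if $X^0$ is the unique minimizer of \eqref{eq:sdp} for $\tau=0$. In the next three statements, $K_i=K$ and $N_i=N$ for all $i$.

\begin{theorem}\label{thm:threshold}
Let $K\ge C$, let $1\le\mu^2\le K$, and define
\[
L_0=r(K+N\mu^2)+\frac{K\log K}{\log\big(2+\frac{K\log K}{rN\mu^2}\big)} .
\]
\begin{enumerate}
\item[(a)] Assume that $N\mu^2\ge K$, or $r\ge\log K$, or $r=1$. If $L\ge CL_0$, then exact recovery has probability at least $0.9$ in every instance with $K_\mu=K$ and $\bar\mu\le\mu$.
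\item[(b)] Assume that $N\ge K$, or $r\ge\log K$, or $\mu^2\le\sqrt K$. If $L\le cL_0$, and $L/K$ and $K/\mu^2$ are integers, then exact recovery has probability at most $0.1$ in some instance with $K_\mu=K$ and $\bar\mu=\mu_h=\mu$.
\end{enumerate}
\end{theorem}

The two parts match for all $r$ and $\mu$ if $N\ge K$, and for all $N$ and $\mu$ if $r\ge\log K$. For a single source with $\mu^2\le\sqrt K$ they match for all $N$. We do not determine the exact order in every remaining case; see Section \ref{sec:outlook}.

The error bound is sharp as well, and for the actual minimizer.

\begin{theorem}\label{thm:noise}
Let $K\ge2$, let $L\ge C(r(K+N)+K\log L)$ be a multiple of $2K$, and let $C\le\Gamma\le\sqrt{rKN/L}$. There is an instance with $K_\mu=2K$ and $\mu_h\le2$ in which the following holds with probability at least $0.9$. For every $0<\tau\le\|X^0\|_F/\Gamma^2$ there is a vector $e$ with $\|e\|=\tau$ such that every minimizer of \eqref{eq:sdp} satisfies $\|\hat X-X^0\|_F\ge c\,\Gamma\tau$.
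\end{theorem}

For $r=1$, the worst-case error therefore has the order $\min\{\tau\sqrt{KN/L},\sqrt{\tau\|X^0\|_F}\}$ whenever this quantity exceeds $C\tau$. Finally, the additive term in \eqref{eq:simple} cannot be dropped even for Fourier matrices.

\begin{proposition}\label{prop:dft}
For every $\lambda\ge1$ there is $c_\lambda>0$ with the following property. Let $N=K$ and $r\le c_\lambda\log K$, and let $L\le\lambda rK$ be a multiple of $K$. Let every $B_i$ consist of the first $K$ columns of the unitary DFT matrix. Then there is $X^0$ with $\mu_h=1$ for which the probability of exact recovery tends to zero as $K\to\infty$.
\end{proposition}

\section{Preliminaries}
\subsection{Concentration Inequalities}
If $f$ is $b$-Lipschitz, Gaussian concentration \cite[Theorem 5.6]{BLM} states that
\begin{equation}\label{eq:conc}
\PP\big(f(\gamma)\ge\EE f(\gamma)+b\sqrt u\big)\le\exp(-u)\qquad(u\ge0).
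\end{equation}
Let $G\in\C^{L\times N}$ be standard Gaussian and let $\mathcal X\subset\C^L$ be bounded. Chevet's inequality \cite[Theorem 8.7.1]{Ver}, applied to real and imaginary parts, gives
\begin{equation}\label{eq:chevet}
\EE\sup_{x\in\mathcal X}\|G^*x\|\lesssim\sqrt N\sup_{x\in\mathcal X}\|x\|+\EE\sup_{x\in\mathcal X}|\langle x,\gamma\rangle| .
\end{equation}

\subsection{Stochastic Integrals}
We use standard It\^o calculus \cite{Pro}. For a real-linear map $\Phi$ between complex spaces, put $\|\Phi\|_{HS}^2=\EE\|\Phi\gamma\|^2$. If its range lies in a complex subspace of dimension $d$, then $\|\Phi\|_{HS}\le\sqrt d\,\|\Phi\|$.

\begin{lemma}\label{lem:mart}
Let $\beta$ be a standard complex Brownian motion. Let $Z=\int\Phi_t\,d\beta_t\in\C^L$ be an It\^o integral over an interval of length $\eta$, with real-linear integrands satisfying $\|\Phi_t\|\le a$ and $\|\Phi_t\|_{HS}\le b$. For every seminorm $F$ and every integer $p\ge1$,
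\[
\EE F(Z)^{2p}\le(\eta a^2)^p\,\EE F(\gamma)^{2p},\qquad \EE\|Z\|^{2p}\le\eta^p(b^2+pa^2)^p .
\]
\end{lemma}
\begin{proof}
Identify $\C^L$ with $\mathbb R^{2L}$, and let $Z'=\int(a^2\Id-\Phi_t\Phi_t^T)^{1/2}d\beta'_t$ with an independent Brownian motion $\beta'$. By L\'evy's characterization, both $Z+Z'$ and $Z-Z'$ have the law of $a\sqrt\eta\,\gamma$. Convexity gives the first claim. By It\^o's formula,
\[
\tfrac{d}{dt}\EE\|Z_t\|^{2p}\le p\big(b^2+(p-1)a^2\big)\EE\|Z_t\|^{2p-2},
\]
and the second claim follows by induction on $p$.
\end{proof}

\subsection{Gaussian Matrices Acting on Polynomials}
Let $\xi=(\xi_j)$ be a real standard Gaussian vector. For a vector-valued polynomial $\psi(\xi)$ put $\|\psi\|_2^2=\EE\|\psi\|^2$. The adjoint of $\partial_j$ is $\partial_j^*=\xi_j-\partial_j$, and $\partial_i\partial_j^*-\partial_j^*\partial_i=\delta_{ij}$. In particular,
\begin{equation}\label{eq:xi}
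\|\xi_j\psi\|_2^2\le2\|\psi\|_2^2+4\|\partial_j\psi\|_2^2 .
\end{equation}
On the $p$th Hermite chaos one has $\|\nabla\psi\|_2^2=p\|\psi\|_2^2$.

Splitting a random matrix into creation and annihilation parts is the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKN}; see also \cite{Hei}, and \cite{BBH} for the underlying phenomenon of intrinsic freeness. We claim no novelty for the next lemma, but prove it in the form we need.

\begin{lemma}\label{lem:fock}
Let $M=\sum_j\xi_jA_j$. Assume that $\|\sum_jA_jA_j^*\|\le\varrho$ and that $\|\sum_jx_jA_j\|_F^2\le\kappa\|x\|^2$ for all complex vectors $x$. Then every polynomial $\psi$ satisfies
\[
\Big|\,\|M\psi\|_2-\Big(\sum_j\|A_j\psi\|_2^2\Big)^{1/2}\Big|\le\sqrt\varrho\,\|\psi\|_2+2\sqrt\kappa\,\|\nabla\psi\|_2 .
\]
\end{lemma}
\begin{proof}
Write $M=M_++M_-$ with $M_+=\sum_jA_j\partial_j^*$ and $M_-=\sum_jA_j\partial_j$. The commutation relation gives
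\[
\|M_+\psi\|_2^2=\sum_j\|A_j\psi\|_2^2+\EE\sum_{i,j}\langle A_j\partial_i\psi,A_i\partial_j\psi\rangle .
\]
Set $U_{abc}=\sum_jA_j[a,b]\,\overline{\partial_j\psi[c]}$. The last double sum equals $\sum_{a,b,c}U_{abc}\overline{U_{acb}}$. Its modulus is at most $\sum|U_{abc}|^2\le\kappa\|\nabla\psi\|^2$. Hence $\|M_+\psi\|_2$ differs from $(\sum_j\|A_j\psi\|_2^2)^{1/2}$ by at most $\sqrt\kappa\|\nabla\psi\|_2$.

The same computation shows that $(M_-)^*=\sum_jA_j^*\partial_j^*$, which maps chaos $p-1$ to chaos $p$, has squared norm at most $\varrho+\kappa(p-1)$ there. By orthogonality of the chaoses, $\|M_-\psi\|_2^2\le\varrho\|\psi\|_2^2+\kappa\|\nabla\psi\|_2^2$.
\end{proof}

\section{Outline of the Proof}
Like \cite{ARR,LS,JKS}, we combine a conditioning property of $\A$ with a dual certificate. Three things change.

First, the error analysis avoids the operator norm of $\A$. It uses only restrictions of $\A$ to small groups of sources, which saves the factor $\sqrt r$ (Section \ref{sec:suff}).

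Second, we bound the extreme singular values of these restrictions by letting them act on polynomials (Section \ref{sec:cond}). The logarithm then enters additively. Repeating the argument on many scales gives the failure probability $\Theta^{-cL/K_\mu}$ that Theorem \ref{thm:threshold} requires.

Third, we do not partition the measurements. We view the $C_i$ as endpoints of Brownian motions and let the certificate solve a stochastic differential equation (Section \ref{sec:cert}). This can be read as golfing in continuous time, with Brownian increments as fresh samples. The solution is a martingale and satisfies the tangent space condition exactly. Its component in $\T^\perp$ is controlled by leaving out sources, in the spirit of leave-one-out arguments such as \cite{DC}.

\section{Proof of the Main Theorem}
Throughout this section $\Theta_0$ is large, and
\[
\theta=\Theta^{1/64},\qquad\eta=\theta^{-24},\qquad k=\Big\lceil\frac1{\theta^4\kappa N}\Big\rceil,\qquad\Lambda=\max\{1,\sqrt{\kappa N}\}.
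\]
Condition \eqref{eq:Lbound} says that $\rho\le\theta^{-64}$. We may assume $L^\kappa\le\theta$, since otherwise the theorem is void for $c\le1/64$. The definition of $k$ gives
\begin{equation}\label{eq:k}
(k-1)N\kappa\le\theta^{-4},\qquad1/\kappa\le\theta^4Nk,\qquad\Lambda/\sqrt k\le\theta^2\sqrt{\kappa N}.
\end{equation}

\subsection{Sufficient Conditions for Recovery}\label{sec:suff}
\begin{lemma}\label{lem:suff}
Suppose that the following three conditions hold.
\begin{enumerate}
\item[(A)] $\|\A V\|\ge\theta^{-1}\|V\|_F$ whenever $V\in\T+\M_J$ and $|J|<k$.
\item[(B)] $\|\A V\|\le\theta\Lambda\|V\|_F$ whenever $V\in\M_J$ and $|J|\le k$.
\item[(C)] There is $z\in\C^L$ with $\|z\|\le\sqrt r$ and $\Pj_\T\A^*z=\eta E$ such that
\[
|\langle\A U,z\rangle|\le\theta^{-3}\eta\big(\|U\|_*+\sqrt k\|U\|_F\big)\quad\text{whenever }U\in\T^\perp\cap\M_J,\ |J|\le k .
\]
\end{enumerate}
Then every $V\in\M$ with $\|X^0+V\|_*\le\|X^0\|_*$ satisfies
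\begin{equation}\label{eq:concl}
-\re\langle V,E\rangle\le\frac{4\sqrt r}\eta\|\A V\|,\qquad
\|V\|_F\le\frac{\theta^5}\eta\max\{1,\sqrt{r\kappa N}\}\,\|\A V\| .
\end{equation}
\end{lemma}
\begin{proof}
If $k>r$, then (A) applies on all of $\M$, and both claims follow because $\|E\|_F=\sqrt r$. So let $k\le r$. Put $U=\Pj_{\T^\perp}V$ and $a=-\re\langle V,E\rangle$. By \eqref{eq:subgrad}, $\|U\|_*\le a$.

We use the sorting device of \cite{CRT}. Order the sources by decreasing $\|U_i\|_F$. Let $J_0$ contain the first $k-1$ of them, and split the rest into consecutive groups $J_1,J_2,\dots$ of size $k$, the last one possibly smaller. For $i\in J_1$ we have $\|U_i\|_F\le\|U\|_*/k$. For $i\in J_j$ with $j\ge2$ we have $\|U_i\|_F\le\|U_{J_{j-1}}\|_*/k$. Hence $\sum_{j\ge1}\|U_{J_j}\|_F\le2a/\sqrt k$. Now (A) and (B) give
\begin{equation}\label{eq:head}
\|\Pj_\T V+U_{J_0}\|_F\le\theta\|\A V\|+2\theta^2\Lambda a/\sqrt k .
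\end{equation}
If $J_0\ne\emptyset$, then $\Lambda=1$ by \eqref{eq:k}. In every case, therefore, $\sqrt k\|U_{J_0}\|_F\le\theta\sqrt r\|\A V\|+2\theta^2a$. Summing (C) over the groups, we get
\[
|\langle\A U,z\rangle|\le\theta^{-3}\eta\big((3+2\theta^2)a+\theta\sqrt r\|\A V\|\big)\le\tfrac12\eta a+\sqrt r\|\A V\| .
\]
Since $\eta\langle V,E\rangle=\langle\A V,z\rangle-\langle\A U,z\rangle$, it follows that $\eta a\le2\sqrt r\|\A V\|+\eta a/2$. This is the first claim. By \eqref{eq:head} and \eqref{eq:k}, $\|V\|_F\le\theta\|\A V\|+4\theta^4\sqrt{\kappa N}\,a$, which gives the second.
\end{proof}

\subsection{Local Conditioning}\label{sec:cond}
\begin{proposition}\label{prop:sing}
Let $M\in\C^{L\times d}$ have independent rows $a_\ell^*$ with $a_\ell\sim\mathcal{CN}(0,\Sigma_\ell)$. Assume that $\|\Sigma_\ell\|\le\kappa$, $\Tr\Sigma_\ell\le\varrho$ and $\sum_\ell\Sigma_\ell\preceq\Id$.
\begin{enumerate}
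\item[(a)] We have $\EE\|M\|^{2n}\le L\,(16\max\{1,\varrho\})^n$.
\item[(b)] If also $\sum_\ell\Sigma_\ell\succeq\frac12\Id$ and $\kappa,\varrho\le\theta^{-3}$, then $\PP(s_{\min}(M)\le1/\theta)\le L\,\theta^{-c_0/\kappa}$, where $c_0\in(0,1)$ is an absolute constant.
\end{enumerate}
\end{proposition}
\begin{proof}
Expanding each $a_\ell$ in an eigenbasis of $\Sigma_\ell$, we write $M=\sum_j\xi_jA_j$ with real standard Gaussians $\xi_j$. The hypotheses of Lemma \ref{lem:fock} hold, and $\sum_jA_j^*HA_j=\sum_\ell H_{\ell\ell}\Sigma_\ell$ for every $H\in\C^{L\times L}$. By the lemma, both $M$ and $M^*$ have norm at most $1+\sqrt\varrho+2\sqrt{\kappa p}$ on polynomials of degree at most $p$. Now $\EE\Tr(MM^*)^n=\sum_\ell\|\cdots M^*MM^*e_\ell\|_2^2$, with $n$ factors, each acting on a polynomial of degree at most $n-1\le1/\kappa$. This proves (a). We prove (b) in two steps.

\textbf{Step 1.} Let $x=\kappa p\in[1,\theta]$. We claim that every $\psi$ of degree at most $p$ with $\|\psi\|_2=1$ satisfies
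\begin{equation}\label{eq:poly}
2^{-14}/x\le\|M\psi\|_2^2\le16x .
\end{equation}
The upper bound has just been shown. For the lower bound put $t=1/(256x)$ and write $\xi=\sqrt{1-t}\,\xi^0+\sqrt t\,\xi'$ with independent copies $\xi^0,\xi'$. Correspondingly $M=\sqrt{1-t}\,M^0+\sqrt t\,M'$. Let $Q$ be the spectral projection of $M^0M^{0*}$ for the interval $[0,t/64]$. Then
\begin{equation}\label{eq:Q}
\|M\psi\|_2\ge\|QM\psi\|_2\ge\sqrt t\,\big(\|QM'\psi\|_2-\tfrac18\big).
\end{equation}
Since $\Id-Q\preceq\frac{64}tM^0M^{0*}$, we have
\[
\sum_j\|QA_j\psi\|_2^2\ge\frac12-\frac{64}t\sum_\ell\EE\big[\|a^0_\ell\|^2\|\Sigma_\ell^{1/2}\psi\|^2\big].
\]
Here $\|a^0_\ell\|^2$ is a weighted sum of squares of the variables $\xi^0_j$ belonging to row $\ell$. The weights are at most $\kappa/2$ and add up to at most $\varrho$. Different rows use different variables, so \eqref{eq:xi} bounds the sum over $\ell$ by
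\[
2\varrho+2\kappa^2\|\nabla\psi\|_2^2\le2\varrho+2\kappa x\le4\theta^{-2}.
\]
As $64/t\le2^{14}\theta$, we obtain $\sum_j\|QA_j\psi\|_2^2\ge1/4$.

Now apply Lemma \ref{lem:fock} to $QM'$ for fixed $\xi^0$, and take the $L^2$ norm in $\xi^0$. The gradient of $\psi$ with respect to $\xi'$ is $\sqrt t\,\nabla\psi$. Therefore
\[
\|QM'\psi\|_2\ge\tfrac12-\sqrt\varrho-2\sqrt{\kappa tp}\ge\tfrac14 .
\]
Together with \eqref{eq:Q}, this proves \eqref{eq:poly}.

\textbf{Step 2.} Put $p_j=2^{j+2}n$ and $x_j=\kappa p_j$ for $0\le j\le j_0$, where $j_0$ is the last index with $x_j\le\theta$. Then $j_0+1\ge\log_2(\theta/8)$. Let $W=M^*M$. By \eqref{eq:poly}, the compression of multiplication by $W$ to polynomials of degree at most $p_j$ has spectrum in $[\alpha_j,\beta_j]:=[2^{-14}/x_j,16x_j]$.

Let $f_j$ be the Chebyshev polynomial of degree $p_j/4$ for this interval, normalized by $f_j(\alpha_j/2)=1$. Then $f_j\ge1$ on $[0,\alpha_j/2]$. Chebyshev polynomials satisfy $T_p(1+u)\ge\frac12\exp(p\sqrt u/2)$ for $0\le u\le1$. Hence, on $[\alpha_j,\beta_j]$,
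\[
|f_j|\le2\exp\Big(-\frac{p_j}8\sqrt{\alpha_j/\beta_j}\Big)=2\exp(-2^{-12}/\kappa)\le\exp(-2^{-13}/\kappa).
\]
For a fixed unit vector $v$, the polynomial $\psi_j=f_j(W)\cdots f_0(W)v$ has degree less than $p_j$. In the step from $\psi_{j-1}$ to $\psi_j$ we may thus replace $W$ by its compression. This gives $\|\psi_j\|_2\le\exp(-2^{-13}/\kappa)\|\psi_{j-1}\|_2$, where $\psi_{-1}=v$. Finally $\theta^{-2}\le\alpha_j/2$ for all $j\le j_0$, so
\[
\PP\big(s_{\min}(M)\le1/\theta\big)\le\EE\Tr\prod_{j\le j_0}f_j(W)^2\le d\exp\big(-2^{-12}(j_0+1)/\kappa\big).
\]
Since $d\le2\sum_\ell\Tr\Sigma_\ell\le L$, part (b) follows.
\end{proof}

The rows of $\A$ are independent complex Gaussian vectors with covariances
\begin{equation}\label{eq:Sigma}
\Sigma_\ell X=(b_{i,\ell}b_{i,\ell}^*X_i)_{i\le r},\qquad\sum_\ell\Sigma_\ell=\Id,\qquad\|\Sigma_\ell\|\le\kappa .
\end{equation}
Moreover,
\begin{equation}\label{eq:traces}
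\Tr(\Pj_\T\Sigma_\ell)=\sum_i\big(\|b_{i,\ell}\|^2+(N_i-1)|b_{i,\ell}^*h_i|^2\big)\le\rho,\qquad\Tr(\Pj_{\M_J}\Sigma_\ell)\le|J|N\kappa .
\end{equation}
Call an event \emph{likely} if it fails with probability at most $C2^rL^2\theta^{-c_0/\kappa}$. This leaves room for union bounds over all $J\subset[r]$, and over all rows or sources.

\begin{lemma}\label{lem:AB}
Conditions (A) and (B) are likely.
\end{lemma}
\begin{proof}
We use \eqref{eq:k} and \eqref{eq:traces}. For (A), apply Proposition \ref{prop:sing}(b) on each space $\T+\M_J$ with $\varrho=\rho+\theta^{-4}$. For (B), apply part (a) on each $\M_J$ with $\varrho=2\Lambda^2$, followed by Markov's inequality.
\end{proof}

We measure how spread out a dual vector $w\in\C^L$ is by the seminorm
\[
\Bn w=\max_i\|D_wB_i\|\le\|w\|_\infty .
\]
Proposition \ref{prop:sing}(a), applied to $D_\gamma B_i$, gives
\begin{equation}\label{eq:gammaB}
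\EE\|D_\gamma B_i\|\le4L^{\kappa/2},\qquad\EE\Bn\gamma^{2n}\le rL\,16^n .
\end{equation}

\begin{lemma}\label{lem:adj}
Let $\mathcal Z=\{w:\|w\|\le a,\ \Bn w\le b\}$ and $i\in[r]$. Then
\[
\sup_{w\in\mathcal Z}\EE\|\A_i^*w\|\lesssim b\sqrt N+a\sqrt\kappa,\qquad
\EE\sup_{w\in\mathcal Z}\|\A_i^*w\|\lesssim b\sqrt N+aL^{\kappa/2}.
\]
For $w\in\mathcal Z$, the map $C_i\mapsto\A_i^*w$ is $b$-Lipschitz in the Frobenius norm.
\end{lemma}
\begin{proof}
The norm $\|\A_i^*w\|$ is the supremum of $\|C_i^*x\|$ over the vectors $x=D_w\overline{B_iu}$ with $\|u\|=1$. These satisfy $\|x\|\le b$. For fixed $w$ we have $\EE\sup_u|\langle x,\gamma\rangle|\le\|D_wB_i\|_F\le a\sqrt\kappa$. Uniformly in $w$ and $u$ we have $|\langle x,\gamma\rangle|\le a\|D_\gamma B_i\|$. Now use \eqref{eq:chevet} and \eqref{eq:gammaB}. The last claim holds because $\|B_i^*D_w\|\le b$.
\end{proof}

Neither \eqref{eq:gammaB} nor Lemma \ref{lem:adj} uses \eqref{eq:Lbound}.

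\subsection{Constructing the Dual Certificate}\label{sec:cert}
\subsubsection{Golfing in Continuous Time}
Realize $(C_1,\dots,C_r)$ as the value at time $1$ of a standard complex Brownian motion $\beta_t$, and let $\A_t$ be the operator built from $\beta_t$. For $J\subset[r]$ with $|J|\le k$ define
\[
\T^J=\{V\in\T:V_i=V_im_im_i^*\text{ for all }i\in J\},\qquad M_t^J=\A_t|_{\T^J}.
\]
Then $E\in\T^J$ and $\dim\T-\dim\T^J\le Nk$. The process $M^J$ is independent of the vectors $(\Id-m_im_i^*)c_{i,\ell}$ with $i\in J$. We omit the superscript when $J=\emptyset$.

Call a matrix \emph{regular} if its norm is less than $2\theta$ and if, after deleting any one row, its smallest singular value exceeds $1/(2\theta)$. When $M^J=M_t^J$ is regular, let $\Pi^J$ be the orthogonal projection onto its range, and put
\[
R^J=M^J(M^{J*}M^J)^{-1}\Pj_{\T^J},\qquad H^J=\operatorname{diag}\big((1-\Pi^J_{\ell\ell})^{-1}\big)_{\ell\le L}.
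\]
If $a_\ell^*$ is the $\ell$th row of $M^J$, the Sherman--Morrison formula gives $H^J_{\ell\ell}=1+a_\ell^*(M^{J*}M^J-a_\ell a_\ell^*)^{-1}a_\ell$. Hence
\begin{equation}\label{eq:RH}
\|R^J\|\le2\theta,\qquad\|H^J\|\le1+16\theta^4\le\theta^5 .
\end{equation}

Starting from $z^J_{t_0}=0$ at time $t_0=1-\eta$, we solve
\begin{equation}\label{eq:sde}
dz_t^J=(\Id-\Pi_t^J)H_t^J\,(d\A_t)E-R_t^J\,(d\A_t^*)z_t^J=:\Phi_t^J\,d\beta_t .
\end{equation}
We stop at the first time $t_J\ge t_0$ at which $M_t^J$ is not regular, or $\Bn{z_t^J}\ge s$, or $\|z_t^J\|\ge\sqrt r$, or $t=1$. The equation is affine in $z^J$ with bounded adapted coefficients, so it has a unique strong solution. Write $z^J=z^J_{t_J}$. Our certificate is $z=z^\emptyset$.

By construction, $\Bn{z^J}\le s$ and $\|z^J\|\le\sqrt r$ always hold. Both \eqref{eq:sde} and the stopping rule involve only the process $M^J$. Hence $z^J$ is independent of the vectors $(\Id-m_im_i^*)c_{i,\ell}$ with $i\in J$.

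\begin{lemma}\label{lem:exact}
For $t_0\le t\le t_\emptyset$ we have $\Pj_\T\A_t^*z_t=(t-t_0)E$.
\end{lemma}
\begin{proof}
By It\^o's product rule,
\[
d(M^*z)=(dM^*)z+M^*dz+dM^*dz .
\]
Since $M^*(\Id-\Pi)=0$ and $M^*R=\Pj_\T$, the first two terms cancel. The entries of $M^*$ are complex-linear in $\bar\beta$, and $d\bar\beta_j\,d\bar\beta_{j'}=0$ for complex Brownian motion. So only the first summand of \eqref{eq:sde} contributes to $dM^*dz$. All diagonal entries of $(\Id-\Pi)H$ equal one, and \eqref{eq:Sigma} yields
\[
dM^*(\Id-\Pi)H\,(dM)E=\Pj_\T\sum_\ell\Sigma_\ell E\,dt=E\,dt .\qedhere
\]
\end{proof}

\subsubsection{No Early Stopping}
\begin{lemma}\label{lem:stop}
It is likely that $t_J=1$ for all $J$ with $|J|\le k$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:sing} to $t_0^{-1/2}M_{t_0}$ and to the $L$ matrices obtained from it by setting one row to zero. It is likely that $\|M_{t_0}\|\le\theta$, and that deleting any row of $M_{t_0}$ leaves a smallest singular value of at least $\sqrt{t_0}/\theta$. By part (a) and Doob's maximal inequality, it is also likely that
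\[
\sup_{t_0\le t\le1}\|M_t-M_{t_0}\|\le\theta\sqrt\eta=\theta^{-11}.
\]
On these events $M_t$ is regular on $[t_0,1]$, and so are its restrictions $M^J_t$.

The map $d\beta\mapsto(d\A)E$ has operator norm at most $s$ and $HS$ norm $\sqrt r$. By \eqref{eq:traces}, the map $d\beta\mapsto\Pj_\T(d\A^*)w$ has operator norm at most $\Bn w$ and $HS$ norm at most $\sqrt\rho\|w\|$. With \eqref{eq:RH} we get, for $t<t_J$,
\begin{equation}\label{eq:Phi}
\|\Phi_t^J\|\le\theta^6s,\qquad\|\Phi_t^J\|_{HS}\le\theta^6\sqrt r .
\end{equation}
Now use Lemma \ref{lem:mart} with $p=n$, together with \eqref{eq:gammaB} and $ns^2\le2r$. Markov's inequality gives
\[
\PP\big(\Bn{z^J}\ge s\big)\le rL\,(16\theta^{-12})^n,\qquad\PP\big(\|z^J\|\ge\sqrt r\big)\le(3\theta^{-12})^n .
\]
It is therefore likely that none of the first three stopping conditions ever occurs.
\end{proof}

\subsubsection{Leaving Out Sources}
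\begin{lemma}\label{lem:loo}
It is likely that $\|z-z^J\|\le s\sqrt{Nk}$ for all $J$ with $|J|\le k$.
\end{lemma}
\begin{proof}
Follow $z_t-z_t^J$ until time $\min\{t_\emptyset,t_J\}$, or until its norm reaches $s\sqrt{Nk}$ if this happens first. The matrix $\Delta=\Pi-\Pi^J$ is an orthogonal projection of rank at most $Nk$. From $M^{J*}R=\Pj_{\T^J}$ we get $\Pi^JR=R^J$, so $R-R^J=\Delta R$. Thus
\[
d(z-z^J)=-\Delta H(d\A)E+(\Id-\Pi^J)(H-H^J)(d\A)E-\Delta R(d\A^*)z-R^J(d\A^*)(z-z^J).
\]
We bound the $HS$ norms of the four integrands.
\begin{itemize}
\item The first and third take values in the range of $\Delta$. They contribute at most $\theta^5s\sqrt{Nk}$ and $2\theta s\sqrt{Nk}$.
\item We have $|H_{\ell\ell}-H^J_{\ell\ell}|\le\theta^{10}\Delta_{\ell\ell}$ and $\sum_\ell\Delta_{\ell\ell}^2\le Nk$. So the second contributes at most $\theta^{10}s\sqrt{Nk}$.
\item The fourth contributes at most $2\theta\sqrt\rho\,\|z_t-z_t^J\|\le2\theta s\sqrt{Nk}$.
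\end{itemize}
Lemma \ref{lem:mart} therefore applies with $b=\theta^{11}s\sqrt{Nk}$ and, by \eqref{eq:Phi}, with $a=2\theta^6s$. By \eqref{eq:k}, $na^2\le b^2$. The threshold is thus reached with probability at most $(2\eta\theta^{22})^n\le\theta^{-n}$. Lemma \ref{lem:stop} completes the proof.
\end{proof}

\subsubsection{Bounding the Certificate on $\T^\perp$}
\begin{lemma}\label{lem:C}
It is likely that $z$ satisfies (C).
\end{lemma}
\begin{proof}
In view of Lemmas \ref{lem:exact} and \ref{lem:stop}, only the last inequality in (C) remains. Fix $J$, let $U\in\T^\perp\cap\M_J$ be arbitrary, and write $z=z^J+w$. The events below do not depend on $U$.

\textbf{Step 1: the term $z^J$.} Since $U_im_i=0$, we have $\langle\A U,z^J\rangle=\sum_{i\in J}\langle U_i,Y_i\rangle$ with $Y_i=\A_i^*(z^J)(\Id-m_im_i^*)$. Condition on $z^J$, which is independent of the Gaussian vectors appearing in the $Y_i$. Lemma \ref{lem:adj} gives $\EE\|Y_i\|\le\alpha:=C\sqrt\rho$, and \eqref{eq:conc} gives $\EE(\|Y_i\|-\alpha)_+^2\le s^2$.

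Let $f$ be the Frobenius distance from $(Y_i)_{i\in J}$ to the set of tuples whose components have operator norm at most $\alpha$. Truncating singular values shows that $f^2\le N\sum_{i\in J}(\|Y_i\|-\alpha)_+^2$, so $\EE f\le s\sqrt{Nk}$. Also, $f$ is $s$-Lipschitz. By \eqref{eq:conc} and \eqref{eq:k}, with probability at least $1-\exp(-\theta/\kappa)$,
\[
f\le s\sqrt{Nk}+s\sqrt{\theta/\kappa}\le\theta^3\sqrt{\rho k}.
\]
On this event, $|\langle\A U,z^J\rangle|\le\theta^3\sqrt\rho\,(\|U\|_*+\sqrt k\|U\|_F)$.

\textbf{Step 2: the term $w$.} We have $\Bn w\le2s$, and by Lemma \ref{lem:loo} we may assume $\|w\|\le s\sqrt{Nk}$. If $\kappa N\le1$, then (B) gives $|\langle\A U,w\rangle|\le\theta\sqrt{\rho k}\,\|U\|_F$.

If $\kappa N>1$, then $k=1$ and we may take $J=\{i\}$. We use the uniform bound of Lemma \ref{lem:adj}, together with \eqref{eq:conc} and $L^\kappa\le\theta$. Outside an event of probability $\exp(-\theta/\kappa)$,
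\[
\|\A_i^*w\|\le C\theta s\sqrt N+2s\sqrt{\theta/\kappa}\le\theta^3\sqrt\rho ,
\]
and so $|\langle\A U,w\rangle|\le\theta^3\sqrt\rho\,\|U\|_*$.

The claim follows, since $2\theta^3\sqrt\rho\le2\theta^{-29}\le\theta^{-3}\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
By Lemmas \ref{lem:suff}, \ref{lem:AB} and \ref{lem:C}, the conclusion \eqref{eq:concl} is likely. Since $1\le r\le\theta^{-64}/\kappa$, its failure probability is at most
\[
\min\big\{1,\,L^2\theta^{-c_0/(2\kappa)}\big\}\le L\theta^{-c_0/(4\kappa)}=L\Theta^{-cL/K_\mu},\qquad c=c_0/256 .
\]
For a minimizer $\hat X$, the difference $V=\hat X-X^0$ satisfies $\|X^0+V\|_*\le\|X^0\|_*$ and $\|\A V\|\le2\tau$. So \eqref{eq:concl} gives \eqref{eq:error}. If $r=1$, then $\|\hat X\|_F\le\|\hat X\|_*\le\sigma_1$, and
\[
\|V\|_F^2=\|\hat X\|_F^2-\sigma_1^2-2\sigma_1\re\langle V,E\rangle\le16\sigma_1\tau/\eta\le\Theta\tau\|X^0\|_F .
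\]
This completes the proof. \qed

\section{Optimality}
The lower bounds start from an observation of \cite{KS}: if only a few rows of $B_i$ see some direction, then $\ker\A$ comes close to $\T$. We need a version for several sources.

Fix a set $I$ of $q\le r(N-1)/2$ rows. Let $w=(w_i)_{i\le r}$, with $w_i\perp m_i$, be the solution of least norm of
\begin{equation}\label{eq:w}
\sum_i(m_i+w_i)^*c_{i,\ell}=0\qquad(\ell\in I).
\end{equation}
Then $\|w\|^2$ has the law of $r\gamma^*(GG^*)^{-1}\gamma$, where $\gamma\in\C^q$ and $G\in\C^{q\times r(N-1)}$ are independent and standard Gaussian. The number $1/(GG^*)^{-1}_{11}$ is the squared distance of the first row of $G$ from the span of the others. By unitary invariance,
\begin{equation}\label{eq:wlaw}
\|w\|^2\overset{d}{=}r\chi/\chi',
\end{equation}
where $\chi$ and $\chi'$ are independent sums of $q$ and of $r(N-1)-q+1$ independent standard exponential variables.

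\subsection{Proof of Theorem \ref{thm:threshold}}
Put $u=K\log K/(rN\mu^2)$.

\textbf{Part (a).} If $r\ge\log K$, take $\Theta=\Theta_0$. Otherwise take
\[
\Theta=\frac L{2rN\mu^2}\ge\frac C2\Big(1+\frac u{\log(2+u)}\Big)\ge\max\{\Theta_0,\sqrt{2+u}\}.
\]
In both cases $\frac LK\log\Theta\ge\frac C2\log K$. As $L/K\ge C$, we also have $\frac LK\log\Theta\ge\sqrt C\log\frac LK$. Hence $\frac LK\log\Theta\ge\frac12\sqrt C\log L$. If $r\ge\log K$ or $N\mu^2\ge K$, then \eqref{eq:Lbound} holds and Theorem \ref{thm:main} gives the claim. If $r=1$, we use Proposition \ref{prop:single} in Appendix \ref{app:single} instead.

\textbf{Part (b).} Let $q=L/K$ and $K'=K/\mu^2$. Split $[L]$ into blocks $I_1,\dots,I_K$ of size $q$, and let the $j$th column of every $B_i$ be the normalized indicator of $I_j$. Let $\sigma_i=1$, and let every $h_i$ equal $h=(e_1+\dots+e_{K'})/\sqrt{K'}$. The coherences are as claimed. Recovery fails if the right-hand side of \eqref{eq:subgrad} is negative for some $V\in\ker\A$.

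Consider the subspaces $\{(\alpha_ie_1m_i^*)_i\}$ and $\{(hv_i^*)_i\}$ of $\T$. On them, the nonzero rows of $\A$ form multiples of standard Gaussian matrices of sizes $q\times r$ and $(L/\mu^2)\times rN$. Neither subspace is orthogonal to $E$. If $L<r\max\{K,N\mu^2\}$, one of the two matrices has a nontrivial kernel, which almost surely is not orthogonal to $E$. Then recovery fails almost surely.

Now let $L\ge r\max\{K,N\mu^2\}$. For small $c$, the assumption $L\le cL_0$ implies
\[
r\le q\le\frac{2c\log K}{\log(2+u)} .
\]
In particular $r\le q<\log K$ and $u\le K^{2c}$. If $\mu^2\le\sqrt K$, this forces $N\ge K^{1/4}$. If $N\ge K$, then $\mu^2\le L/N\le q$. In both cases $K'\ge\sqrt K$ and $q\le r(N-1)/2$. Moreover, $\varepsilon=rN\mu^2/L\le1$ satisfies $32/\varepsilon\le u$.

For $j\le K'$, take $w$ from \eqref{eq:w} with $I=I_j$, and put $V_i=-e_j(m_i+w_i)^*$. Then $\A V=0$, and the right-hand side of \eqref{eq:subgrad} is at most $-r/\sqrt{K'}+\sqrt r\|w\|$. In the notation of \eqref{eq:wlaw}, this is negative if
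\[
\chi'\ge rN/8\qquad\text{and}\qquad\chi<rN/(8K')=q\varepsilon/8 .
\]
The first event has probability at least $1/2$. The second has probability at least $(1-\exp(-\varepsilon/8))^q\ge(\varepsilon/16)^q$. So each block causes failure with probability at least $(\varepsilon/32)^q\ge u^{-q}\ge K^{-2c}$. The blocks are independent, and recovery has probability at most $\exp(-K^{1/2-2c})$. \qed

\subsection{Proof of Theorem \ref{thm:noise}}
Put $q=L/(2K)$ and $\varepsilon=1000/\Gamma$. The assumptions give $r\le q\le rN/(2\Gamma^2)$, and hence $q\le r(N-1)/2$. Split the first half of $[L]$ into blocks $I_1,\dots,I_K$ of size $q$, and call the second half $S$. Let every $B_i$ have the columns
\[
q^{-1/2}\mathbf 1_{I_j}\quad(j<K),\qquad\sqrt{1-\varepsilon^2}\,q^{-1/2}\mathbf 1_{I_K}+\varepsilon|S|^{-1/2}\mathbf 1_S .
\]
Take $\sigma_i=1$ and $h_i=(e_1+\dots+e_{K-1})/\sqrt{K-1}$. Then $K_\mu=2K$, $\mu_h\le2$ and $\|X^0\|_F=\sqrt r$.

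Let $w$ solve \eqref{eq:w} with $I=I_K$. By \eqref{eq:wlaw}, $\EE\|w\|^2\le2r/\Gamma^2$. With probability at least $0.9$, all of the following hold.
\begin{itemize}
\item We have $\|w\|\le15\sqrt r/\Gamma$ and $\|\A E\|\le10\sqrt r$, by Markov's inequality.
\item The rows of $|S|^{-1/2}(C_1,\dots,C_r)$ indexed by $S$ form a matrix with all singular values in $[\frac12,2]$, because $|S|\ge CrN/2$ \cite[Theorem 4.6.1]{Ver}.
\item The bounds \eqref{eq:concl} hold with $\Theta=\Theta_0$, by Section \ref{sec:end}.
\end{itemize}
Let $U=(e_K(m_i+w_i)^*)_{i\le r}$. Then $\A U$ is supported on $S$, and $\|\A U\|\ge\varepsilon\sqrt r/2$. We choose the noise
\[
e=\lambda\A U,\qquad\lambda=\frac\tau{\|\A U\|}\le\frac{2\tau}{\varepsilon\sqrt r}.
\]
With $\delta=\tau/(10\sqrt r)$, the point $X=X^0+\lambda U-\delta E$ is feasible. Using $\Gamma^2\tau\le\sqrt r$, we find
\[
\|X\|_*\le r\sqrt{(1-\delta)^2+\lambda^2}+\lambda\sqrt r\|w\|\le r-r\delta+r\lambda^2+0.03\sqrt r\,\tau\le r-\sqrt r\,\tau/20 .
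\]
Let $\hat X$ be a minimizer and $V=\hat X-X^0$. By \eqref{eq:subgrad} and \eqref{eq:concl},
\[
\sqrt r\,\tau/20\le-\re\langle V,E\rangle\lesssim\sqrt r\,\|\A V\| ,
\]
so $\|\A V\|\ge c\tau$. On the other hand, $\|\A V-e\|\le\|e\|$ and $e$ is supported on $S$. Therefore
\[
\|\A V\|^2\le2\re\langle\A V,e\rangle\le2\tau\|(\A V)|_S\|\le4\varepsilon\tau\|V\|_F .
\]
It follows that $\|V\|_F\ge c\,\Gamma\tau$. \qed

\section{Outlook}\label{sec:outlook}
Theorem \ref{thm:threshold} leaves two parameter ranges open. In both, the gap is at most a factor $\log K$.

The first is $2\le r<\log K$ with $N\mu^2<K$. We expect $L_0$ measurements to suffice there too, but we have not proved it. One obstacle is that Proposition \ref{prop:sing}(b) reaches only singular values above a fixed power of $\varrho$, while the argument of Appendix \ref{app:single} is specific to one source. The second is $r<\log K$, $N<K$ and $\mu^2>\sqrt K$, where we do not claim that the last term of $L_0$ is necessary.

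The lower bounds concern the program \eqref{eq:sdp}, not arbitrary decoders, and Theorem \ref{thm:noise} uses a specially built isometry. Whether the minimizer is better behaved for Fourier matrices remains open.

\appendix
\section{A Single Source}\label{app:single}
For $r=1$ and noiseless data, the factor $\Theta$ in \eqref{eq:Lbound} is needed only in front of $N\mu_h^2$.

\begin{proposition}\label{prop:single}
Let $r=1$ and $\Theta\ge C$. If $L\ge CK_\mu$, $L\ge\Theta N\mu_h^2$ and $L^\kappa\le\Theta^{1/128}$, then exact recovery has probability at least $0.9$.
\end{proposition}
\begin{proof}
We drop the index $i$ and now put $\theta=\Theta^{1/8}$, so that $s\sqrt N\le\theta^{-4}$ and $L^{8\kappa}\le\sqrt\theta$. By unitary invariance assume $m=e_1$, and write the encoding matrix as $(g,G)$ with $g\in\C^L$. The matrix $M=D_gB$ is almost surely injective, and $\A^*z=(M^*z,B^*D_z\overline G)$. By \eqref{eq:subgrad}, it suffices to show that $\A$ is injective on $\T$ and to find $z$ with
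\begin{equation}\label{eq:single}
M^*z=h,\qquad G^*D_{Bh}^*z=0,\qquad\|B^*D_z\overline G\|\le1/2 .
\end{equation}
We use fewer than ten events, each of probability at least $0.99$.

\textbf{Step 1: golfing over the sizes of the $g_\ell$.} Let $S_j=\{\ell:1-\exp(-|g_\ell|^2)\le2^{-j}\}$ for $j\ge0$. Given $S_0,\dots,S_{j-1}$, the set $S_j$ is a uniformly random subset of $S_{j-1}$. Define $\varepsilon^j_\ell$ to be $1$ on $S_j$, $-1$ on $S_{j-1}\setminus S_j$, and $0$ elsewhere. Put
\[
\zeta^0=Bh,\qquad\zeta^j=BB^*D_{\varepsilon^j}\zeta^{j-1},\qquad z'_\ell=\sum_{j\ge1}(1-\varepsilon_\ell^j)\,\zeta_\ell^{j-1}/\bar g_\ell .
\]
The sum is almost surely finite, and $M^*z'=\sum_jB^*(\zeta^{j-1}-\zeta^j)=h$. Since $|g_\ell|^2>2^{-j}$ outside $S_j$, we have $|z'_\ell|\le2\sum_j2^{j/2}|\zeta_\ell^{j-1}|$.

The rows and columns of $BB^*$ have squared norm at most $\kappa$. Orthogonality of the signs and Khintchine's inequality thus give, for $p\ge2$,
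\[
\EE\|\zeta^j\|^2\le\kappa\,\EE\|\zeta^{j-1}\|^2,\qquad\max_\ell\|\zeta_\ell^j\|_{L^p}\le\sqrt{p\kappa}\,\max_\ell\|\zeta_\ell^{j-1}\|_{L^p}.
\]
With $p=1/(8\kappa)$ we obtain $\EE\|z'\|^2\lesssim1$ and $\|z'_\ell\|_{L^p}\lesssim s$. So we may assume that $\|z'\|\lesssim1$ and $\|z'\|_\infty\le CL^{8\kappa}s\le\theta s$.

The bound on $\EE\|z'\|^2$ holds for any unit vector in place of $h$. Comparing with the solution of least norm, we get $\EE\,b_\ell^*(M^*M)^{-1}b_\ell\lesssim\kappa$. The projection $\Pi$ onto the range of $M$ has $\Pi_{\ell\ell}=|g_\ell|^2b_\ell^*(M^*M)^{-1}b_\ell$, so $\EE\Pi_{\ell\ell}\le\EE\sqrt{\Pi_{\ell\ell}}\lesssim\sqrt\kappa$. Hence we may assume that $\sum_\ell|b_\ell^*h|^2\Pi_{\ell\ell}\le1/2$. From now on we condition on $g$.

\textbf{Step 2: correction inside $\ker M^*$.} Let $\mathcal Z=\{w\in\ker M^*:\|w\|\le\theta,\ \Bn w\le\theta s\}$, and consider the seminorm
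\[
F(v)=\sup_{w\in\mathcal Z}\re\langle D_{Bh}Gv,w\rangle,\qquad v\in\C^{N-1}.
\]
For a unit vector $v$, the Gaussian vector $w=(\Id-\Pi)D_{Bh}Gv$ has covariance at most $s^2\Id$, and $\frac12\le\EE\|w\|^2\le1$. By \eqref{eq:conc} and \eqref{eq:gammaB}, with probability at least $1/2$ it lies in $\mathcal Z$ and satisfies $\|w\|^2\ge1/4$. Hence the mean $\bar F=\EE F(v)$, which does not depend on the unit vector $v$, is at least $1/8$.

As a function of $G$, $F(v)$ is $\theta s$-Lipschitz, and $(\theta s)^{-2}\ge\theta^6N$. So we may assume that $|F-\bar F|\le\bar F/4$ on a $\frac14$-net of the sphere with at most $9^{2N}$ points. Then $F\le\frac53\bar F$ on the whole sphere, and consequently $F\ge\bar F/3\ge1/24$ there.

This has two consequences. First, $\A$ is injective on $\T$, because $Mu+D_{Bh}Gv=0$ implies $F(v)=0$. Second, the convex set $G^*D_{Bh}^*\mathcal Z$, whose support function is $F$, contains the ball of radius $1/24$.

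By Markov's inequality we may assume that $\|G^*D_{Bh}^*z'\|\le10\theta s\sqrt N\le10\theta^{-3}$. So there is $z''\in240\,\theta^{-3}\mathcal Z$ such that $z=z'+z''$ satisfies the two equations in \eqref{eq:single}. Finally, apply the first bound of Lemma \ref{lem:adj} to $z'$, which is independent of $G$, and the uniform bound to $z''$. With Markov's inequality this gives
\[
\|B^*D_z\overline G\|\lesssim\sqrt\kappa+\theta s\sqrt N+\theta^{-2}L^{\kappa/2},
\]
and \eqref{eq:single} follows if the constants in the hypotheses are large enough.
\end{proof}

\section{Proof of Proposition \ref{prop:dft}}
Write $L=qK$ and $B=B_i$. Split the rows into windows $I_j=\{jq+1,\dots,jq+q\}$, indexed by $j\in\mathbb Z/K\mathbb Z$, and let $|j-j'|$ denote cyclic distance. Put $p=\lfloor K/2\rfloor$, $\sigma_i=1$ and $h_i=h=e_p$.

Let $u_j$ be the unit vector with entries proportional to $(p-|a-p|)_+$, $a\in[K]$, modulated so that $|Bu_j|$ is a Fej\'er kernel centred at row $jq$. The explicit formula for this kernel gives
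\[
|u_j^*h|\gtrsim K^{-1/2},\qquad|Bu_j|\gtrsim q^{-1/2}\ \text{on }I_j,\qquad|Bu_j|\lesssim\frac{q^{-1/2}}{(1+|j-j'|)^2}\ \text{on }I_{j'} .
\]
Suppose that $X^0$ is a minimizer. By convex duality there is $z$ with $\A_i^*(z)m_i=h$ and $\|\A_i^*z\|\le1$ for all $i$. Let $G=(C_1,\dots,C_r)$ and $x_j=D_z\overline{Bu_j}$. Then $\|G^*x_j\|^2\le r$.

With probability tending to one, all entries of $(rN)^{-1}GG^*-\Id$ are $O(\sqrt{\log L/N})$, by Bernstein's inequality. On this event,
\[
\|x_j\|^2\le1/N+C\sqrt{\log L/N}\,\|x_j\|_1^2 .
\]
Let $Z=\max_j\|z|_{I_j}\|$. For a maximizing $j$ we have $\|x_j\|^2\gtrsim Z^2/q$ and $\|x_j\|_1\lesssim Z$. Since $q\sqrt{\log L/N}\to0$, it follows that $Z^2\lesssim q/N$.

The vector with entries $\gamma_\ell=r^{-1/2}\sum_im_i^*c_{i,\ell}$ is standard Gaussian. Summing the equations $u_j^*\A_i^*(z)m_i=u_j^*h$ over $i$ gives $\langle x_j,\gamma\rangle=\sqrt r\,u_j^*h$. With $\nu_j=q^{-1/2}\|\gamma|_{I_j}\|$, the Cauchy--Schwarz inequality on each window yields
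\begin{equation}\label{eq:window}
\sum_{j'}\frac{\nu_{j'}}{(1+|j-j'|)^2}\ge c\sqrt{r/q}\ge\frac c{\sqrt\lambda}=:\delta\qquad\text{for every }j .
\end{equation}

It remains to show that \eqref{eq:window} is improbable. Let $a=32/\delta$. Let $\mathcal E_j$ be the event that $\nu_{j'}\le\delta/10$ whenever $|j-j'|\le a$, and that the terms with $a<|j-j'|\le\sqrt K$ contribute at most $\delta/4$. By independence and Markov's inequality,
\[
\PP(\mathcal E_j)\ge\tfrac12(\delta^2/200)^{(2a+1)q}\ge\tfrac12K^{-1/4},
\]
provided that $c_\lambda$ is small, since $q\le\lambda c_\lambda\log K$. One can select $c\sqrt K$ of these events that are independent, so one of them occurs with probability tending to one. The terms with $|j-j'|>\sqrt K$ contribute $O(K^{-1/2}\max_{j'}\nu_{j'})$, which tends to zero in probability. Hence \eqref{eq:window} fails with probability tending to one. \qed

\end{document}
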